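\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\def\Cur{\mathrm{Cur}}

\title{On families of curves of any genus through $n+3$ points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $\Cur(g,n;p_1,\ldots,p_m)$, $n\ge 3$, be the variety of smooth complex curves of genus $g$ and degree $n+g$ in $\bbP^n$ that are embedded by a complete nonspecial linear system and pass through $m$ given general points. For $m=n+3$ we write $\Cur(g,n)$. This variety is irreducible of dimension $4g$, and when $n>4g+1$ no further point can be imposed. Dolgachev \cite{Do} proved that $\Cur(1,n)$ is open in a complete intersection of $n-2$ diagonal quadrics in $\bbP^{n+2}$. It is therefore birationally Fano for $n\le6$, Calabi--Yau for $n=7$, and of general type for $n\ge 8$.

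We extend this classification to every genus, by computing the Kodaira dimension of $\Cur(g,n)$ for all $g$ and $n$ (Theorem \ref{main}). For $g\ge 9$ the variety is always of general type. For $g\le 8$ there is a critical value $n_0$. The variety is uniruled for $n<n_0$ and of general type for $n>n_0$, and its Kodaira dimension at $n_0$ is given by the following table, whose first column is Dolgachev's theorem.
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
g&1&2&3&4&5&6&7&8\\ \hline
n_0&7&9&9&9&7&7&4&3\\
\dim \Cur(g,n_0)&4&8&12&16&20&24&28&32\\
\kappa(\Cur(g,n_0))&0&8&12&16&16&20&0&13
\end{array}
\end{equation}
Thus Kodaira dimension zero occurs exactly once more, for the curves of degree $11$ and genus $7$ through seven points of $\bbP^4$. We also show that for $g\ge2$, apart from finitely many triples $(g,n,m)$, the families with $m>n+3$ are of general type (Theorem \ref{gt}).

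As in \cite{Do}, we use association to replace curves in $\bbP^n$ by covers of the line. This makes $\Cur(g,n)$ a fibre of a map defined on a universal Picard variety. For $n=g$ and a fixed curve, that map was studied by Tevelev \cite{Te}. The Kodaira dimension of the universal Picard variety over $M_g$ was found in \cite{FV1}, \cite{BFV}, \cite{CKV}, and we use that result for $g\ge 10$. From Farkas and Verra \cite{FV1} we also take the method of covering a divisor by Lefschetz pencils, and the use of Mukai's models. Most of our work goes into the upper bounds in the last four columns of \eqref{table}.

\section{Association}
\subsection{}\label{assoc} From now on $g\ge2$. Let $Y_{g,m}$ be the moduli space of triples $(C,p,H)$, where $C$ is a smooth curve of genus $g$, $p=(p_1,\ldots,p_m)$ are distinct points, and $H$ is a line bundle of fixed degree. For $m\ge1$ the degree is immaterial. Take it to be $n+g$. The images of the $p_i$ under $|H|$ define a rational map from $Y_{g,m}$ to the space $P_n^m$ of $m$ ordered points of $\bbP^n$ up to projective equivalence. For $m\ge n+3$ its general fibre is birational to $\Cur(g,n;p_1,\ldots,p_m)$.

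Plurigenera and uniruledness are constant in smooth projective families, so we may take the points very general. We use freely that a smooth projective variety is uniruled if and only if its canonical class is not pseudo-effective \cite{BDPP}.

\subsection{}\label{X} Let $m=N=n+3$, and put $L=K_C+\sum p_i-H$, of degree $g+1$. By the residue theorem the images of $p$ under $|H|$ and $|L|$ are associated. This is Goppa's duality \cite{EP}, \cite{Do}. Hence $\Cur(g,n)$ is birational to the variety
\[X_{g,N}=\{(C,f,p):\ f:C\to\bbP^1 \text{ of degree } g+1,\ f(p_i)=q_i\},\]
where $q=(q_1,\ldots,q_N)$ are general points of $\bbP^1$.

This is a cover of the Hurwitz space, which is irreducible of dimension $4g$. Moving one branch point around $q_i$ acts by a transposition on $f^{-1}(q_i)$ and trivially on the other $f^{-1}(q_j)$. These transpositions generate the symmetric group, so $X_{g,N}$ is irreducible.

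Forgetting a point gives a dominant generically finite map $X_{g,N+1}\to X_{g,N}$. The differential of $X_{g,N}\to M_{g,N}$ has kernel and cokernel $H^0$ and $H^1$ of $L^2(-\sum p_i)$. So this map is dominant for $N\le g+3$ and generically finite for $N\ge g+3$ (cf.\ \cite{Te}).

We put $N_0=n_0+3$. Thus $N_0=12,12,12,10,10,7,6$ for $g=2,\ldots,8$.

\section{Pluricanonical forms}
\subsection{}\label{lc} Let $\calC^m$ be the $m$-fold fibre product of the universal curve over the stack $\overline{\mathcal M}_g$. Let $\bbE$ be the Hodge bundle, $\lambda=\det\bbE$, $\delta=\sum\delta_i$, and let $\omega_j$ be the dualizing sheaf of the $j$-th factor. Put
\[\Lambda=K_{\calC^m}+\lambda=14\lambda-2\delta+\omega_1+\cdots+\omega_m.\]
The invariant volume forms on the Jacobian form the line $\lambda$. So a section of $k\Lambda$ is a rational $k$-canonical form on $Y_{g,m}$. We call it \emph{regular} if it is regular on a smooth projective model. A regular form restricts to a regular form on the general fibre of any rational map.

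We shall use two standard facts. First, let $W\to T$ be flat and generically smooth over a smooth base, with fibres that are locally products of nodes and smooth germs. By inversion of adjunction, $W$ has canonical singularities, and forms a log canonical pair with the pre-image of any normal crossing divisor (see \cite{Kar}, \cite{Kaw}). Second, if a divisor $E'$ on a finite cover lies over $E$ with ramification index $e$, then a $k$-canonical form $\eta$ satisfies
\begin{equation}\label{ram}
\operatorname{ord}_{E'}\eta+k=e(\operatorname{ord}_E\eta+k).
\end{equation}

\subsection{Lemma}\label{reg} {\it Let $m\ge1$ and $\eta\in H^0(\calC^m,k\Lambda)$. Assume that $k=1$, or that $g\ge4$ and $\eta$ vanishes to order at least $3k$ over $\delta_1$. Then $\eta$ is regular.}

\begin{proof} Let $E$ be a prime divisor on a smooth projective model of $Y_{g,m}$. Let $e$ be the least ramification index at $E$ needed for stable reduction, and let $E'$ be the divisor over $E$. The group $\mu_e$ acts faithfully on the stable limit $C_0$. Let $T$ be the versal deformation space of $C_0$, with coordinates $t_j$ of weights $0\le a_j<e$.

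Let $W$ be the product over $T$ of $\calC^m$ and a fine compactified Jacobian \cite{MRV}. It is proper over $T$, it is as in \ref{lc}, and $K_W=\Lambda$. Hence $\operatorname{ord}_{E'}\eta\ge0$. By \eqref{ram} this suffices if $k=1$ or $e=1$.

In general, write $\eta$ as a function $h$ times a generator of $kK_W$. Since $(W,\{\prod t_j=0\})$ is log canonical and $\operatorname{ord}_{E'}t_j\ge a_j$, we get
\[e(\operatorname{ord}_E\eta+k)\ge \operatorname{ord}_{E'}h+k\sum a_j.\]
By \cite[Theorem 2]{HM}, for $g\ge4$ and $e>1$ we have $\sum a_j\ge e$, unless $\mu_e$ acts only on an elliptic tail and $e=2,4,6$. In those cases the parameter $t_1$ smoothing the node has $a_1\ge1$, and for $e=6$ the modulus of the tail has weight at least $2$. As $t_1^{3k}$ divides $h$, the right side is again at least $ke$.
\end{proof}

\subsection{}\label{models} We recall the projective models that we need. A general curve of genus $5$ or $6$ belongs to $|-2K_S|$ on a del Pezzo surface $S$ of degree $g-1$. For $g=6$ the surface is unique, and the resulting map to $|-2K_S|/\mathrm{Aut}(S)$ is defined at the general point of every divisor of $\overline M_6$ other than the Petri divisor and the $\Delta_i$, $i\ge1$ \cite{Mul}.

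A general curve of genus $7$ or $8$ is a linear section of $V_7=OG(5,10)\subset\bbP^{15}$ or of $V_8=G(2,6)\subset\bbP^{14}$, uniquely up to automorphisms \cite{Mu1}, \cite{Mu2}. The nodal linear sections meet every divisor of $\overline M_g$ other than the Brill--Noether divisor and the $\Delta_i$, $i\ge1$ \cite[\S3]{FV2}.

On a Lefschetz pencil in a linear system $|C|$ on a surface $S$ we have $\lambda=\chi(\calO_S)+g-1$ and $\delta=c_2(S)+C^2+4(g-1)$. Also $\omega_j=1$ if $p_j$ is a base point. This gives the following degrees of $14\lambda-2\delta$:
\begin{equation}\label{pencils}
\begin{array}{l|r}
\text{plane cubics}&-10\\
\text{plane quartics; curves of type $(2,3)$ or $(3,3)$ on a quadric}&-12\\
|-2K_S| \text{ on a del Pezzo surface of degree $4$ or $5$}&-10\\
\text{hyperplane sections of a K3 surface of genus } 7&-8\\
\text{the same in genus $8$; plane septics with $7$ assigned nodes}&-6
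\end{array}
\end{equation}
All members of these pencils are integral.

\subsection{Proposition}\label{forms} {\it Let $2\le g\le8$ and $m=N_0$. Some multiple of $\Lambda$ has a nonzero regular section. The ratios of such sections determine, up to finitely many choices and up to automorphisms, the position of the marked points in the canonical space $\bbP^{g-1}$ if $g\le5$, in the quintic del Pezzo surface if $g=6$, and in $V_8$ if $g=8$.}

\begin{proof} For a set $I$ of $g$ indices, the determinant $[I]$ of $\bbE\to\bigoplus_{j\in I}\omega_j$ is a section of $-\lambda+\sum_I\omega_j$. It defines Logan's divisor \cite{Lo}. If $g$ divides $m$, consider the products of these brackets over the partitions of the $m$ indices. By Edmonds' theorem \cite{Ed}, a semistable configuration of $m$ points in $\bbP^{g-1}$ splits into bases. So these products define a finite map on the GIT quotient $P_{g-1}^m$.

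The classes $10\lambda-\delta$, $9\lambda-\delta$, $8\lambda-\delta$ and $15\lambda-2\delta$ are effective for $g=2,3,5,7$ respectively. For $g=2$ this is the relation $10\lambda=\delta_0+2\delta_1$, and the others come from the gonality divisors \cite{HM}. For $g=4$, the determinant of $S^2\bbE\to\pi_*\omega^2\oplus(\omega_1\otimes\omega_2)$ is a nonzero section of $8\lambda-\delta+\omega_1+\omega_2$.

For $g=2,3,4,5$, multiply two such sections by $6,4,2,2$ brackets respectively, using each index once. For $g=7$, multiply one section by one bracket. We obtain sections of $\Lambda$, which are regular by Lemma \ref{reg}. Their ratios have the required property; for $g=4$, apply the previous paragraph to each set of eight points.

Let $g=6$. The Petri divisor has class $94\lambda-12\delta_0-50\delta_1-78\delta_2-88\delta_3$ \cite{EH}. So $\Lambda$ is the sum of $1/6$ of it, $5/3$ of the average of the brackets, and a positive combination of $\delta_1,\delta_2,\delta_3$ in which $\delta_1$ has coefficient $19/3>3$. Let $\eta$ be the corresponding section of a multiple of $\Lambda$. If $\varphi$ is a rational function with poles only on the zeros of $\eta$, then $\varphi\eta^j$ is regular for large $j$. By \ref{models}, this applies to every function on the affine open subset of $S^{10}/\mathrm{Aut}(S)$ where no bracket vanishes.

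Let $g=8$. Let $\sigma$ be the Pl\"ucker class on the Grassmannian of curve sections of $V_8$, and let $h_j$ be the hyperplane class at $p_j$. Adjunction gives $\omega_j=\sigma+h_j$, and \eqref{pencils} gives $14\lambda-2\delta=-6\sigma$. So $\Lambda=\sum h_j$. Hence an $SL_6$-invariant of multidegree $(k,\ldots,k)$ on $V_8^6$ descends to a rational section $\eta$ of $k\Lambda$. Its poles lie over the Brill--Noether divisor and the $\Delta_i$, $i\ge1$.

The Brill--Noether divisor is proportional to $22\lambda-3\delta_0-\cdots$. Its pre-image in $\calC^6$ is covered by pencils of $7$-nodal septics through six points. These have $\lambda=8$ and $\delta_0=59$, so they meet it negatively. They miss the $\Delta_i$, $i\ge 1$, and have degree $0$ on $\Lambda$. Therefore $\eta$ has no pole there.

Let $\Delta_{i,I}$, $1\le i\le4$, be the divisor where exactly the points indexed by $I$ lie on the component of genus $i$. Move that component in a pencil from \eqref{pencils}, with the node and those points as base points. The resulting curves cover $\Delta_{i,I}$, meet it with degree $-1$, and miss the other $\Delta_{j,J}$. Their degree on $\Lambda$ is at most $\#I-8$. So $\eta$ vanishes along $\Delta_{i,I}$ to order at least $(8-\#I)k$. For $i=1$ and $\#I=6$, moving the component of genus $7$ on a K3 surface improves this to $6k$.

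By Lemma \ref{reg}, $\eta$ is regular. A general point of $V_8^6$ is stable, so these invariants separate general orbits.
\end{proof}

\subsection{}\label{curve} Fix an ample class $A$ on $\overline M_{g,1}$. Let $Z\to T$ be a morphism of smooth projective varieties whose general fibre is a curve of genus $g$, and suppose the moduli map $\mu:Z\to\overline M_{g,1}$ is a morphism. Then $K_{Z/T}-c\mu^*A$ is effective for some rational $c>0$ (cf.\ \cite[\S3]{CHM}).

Indeed, $\omega$ is big on $\overline M_{g,1}$, so it suffices to see that a section $s$ of $\omega^k$ gives a regular section of $kK_{Z/T}$. Let $E\subset Z$ be a prime divisor not dominating $T$. Take local coordinates $t_j$ on $T$ with $t_1=0$ on the image of $E$. After stable reduction, $s\cdot(\bigwedge d\log t_j)^k$ has poles of order at most $k$, by \ref{lc}. By \eqref{ram} the same holds along $E$. Multiplication by $(\prod t_j)^k$ removes the pole.

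\subsection{Theorem}\label{gt} {\it {\rm(i)} If $N\ge5$ and $X_{g,N}$ is not uniruled, then $X_{g,N+1}$ is of general type.

{\rm(ii)} Let $m\ge n+3$, and assume that $g\ge9$ or $m>N_0$. Then every component of positive dimension of $\Cur(g,n;p_1,\ldots,p_m)$ is of general type.}

\begin{proof} Let $X$ be a smooth projective model of the variety in question, on which the maps $\mu_i:X\to\overline M_{g,1}$ given by the marked points are morphisms. We first show that it suffices to prove that $K_X-c\sum\mu_i^*A$ is pseudo-effective for some $c>0$.

A very general fibre of $(\mu_i)$ consists of subvarieties of a very general, hence simple, Jacobian. They are proper subvarieties, because the map from the Jacobian to $P_n^m$ is not constant: a cross-ratio of four determinants has zeros and poles on four distinct translates of the theta divisor. So they are points or varieties of general type \cite[\S10]{Ue}. Therefore $K_X+t\sum\mu_i^*A$ is big for large $t$, and a convex combination shows that $K_X$ is big.

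(i) The variety $X_{g,N+1}$ is a general fibre of the map $f$ on the universal curve over $X_{g,N}$. By \ref{curve}, $K_X-c\mu_{N+1}^*A$ is pseudo-effective. Now average over the points.

(ii) It suffices to have the same pseudo-effectivity on $Y_{g,m}$. By \ref{curve} it holds if $Y_{g,m-1}$ is not uniruled, and then $Y_{g,m}$ is not uniruled either. For $g\le8$ the induction starts with Proposition \ref{forms}. For $g\ge10$ it starts with the universal Picard variety of degree $g$ over $M_g$, which has $\kappa\ge0$ \cite{FV1}.

It remains to treat $g=9$, $m=6$. Evaluate differentials to order two at three of the points and to order one at the others. Averaging the determinants, we see that $-\lambda+2\sum\omega_j$ is effective. The pentagonal divisor has class $P=36\lambda-5\delta_0-24\delta_1-42\delta_2-54\delta_3-60\delta_4$ \cite{HM}. Thus
\[\Lambda=\tfrac25P+\tfrac25\Big(-\lambda+2\sum\omega_j\Big)+\tfrac15\sum\omega_j+\sum_{i\ge1}c_i\delta_i,\qquad c_i>3.\]
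Lemma \ref{reg} and the bigness of $\omega$ finish the proof.
\end{proof}

\section{Curves of genus $2$, $3$ and $4$ through eleven points}
\subsection{}\label{recon} Let $g\le4$. We claim that a general point $(C,f,p)$ of $X_{g,11}$ can be recovered from $q$ and the images $x_i$ of the $p_i$ in the canonical space.

For $g=2$, the map $(K_C,f)$ sends $C$ to a curve of type $(3,2)$ in $\bbP^1\times\bbP^1$. It is the only such curve through the eleven points $(x_i,q_i)$.

For $g=3$, the map $H^0(2K_C)\otimes H^0(L)\to H^0(2K_C+L)=\bbC^{10}$ has the two-dimensional kernel $H^0(2K_C-L)$. So the forms of type $(2,1)$ on $\bbP^2\times\bbP^1$ vanishing at the points $(x_i,q_i)$ are a pencil, and they vanish on the graph of $f$. Eliminating the second variable gives the quartic $C$.

For $g=4$, the $x_i$ determine the quadric $Q$ containing $C$. Write $L=\calO_C(1,2)(-D)$, where $D$ is a general effective divisor of degree $4$. The map $H^0(\calO_Q(1,2))\otimes H^0(L)\to H^0(\calO_C(1,2)\otimes L)$ has kernel $H^0(D)=\bbC$, hence rank $11$. So the points $(x_i,q_i)$ determine the pencil of $(1,2)$-curves that cuts out $f$, and its base locus $D$. Finally $C$ is the only $(3,3)$-curve through $D$ and the $x_i$.

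\subsection{Theorem}\label{low} {\it For $g=2,3,4$, the variety $X_{g,11}$ is rationally connected and $X_{g,12}$ is of general type.}

\begin{proof} The second assertion follows from \ref{recon} and Proposition \ref{forms}. Comparing dimensions, we also see that $X_{2,11}$ is birational to $(\bbP^1)^{11}/PGL_2$, and that $X_{4,11}$ is birational to $Q^{11}/\mathrm{Aut}(Q)$. Both are unirational.

Let $g=3$. The bundle $\sum p_i-K_C-L$ is general of degree $3$. It has one section $\theta$, which vanishes at no $p_i$. Apply the residue theorem to $\theta abs$, with $a,b\in H^0(K_C)$ and $s\in H^0(L)$. We find constants $c_i\ne0$ such that
\[\sum c_i\,a(p_i)b(p_i)=\sum c_iq_i\,a(p_i)b(p_i)=0.\]
So the vectors $(\sqrt{c_i}\,a(p_i))$ form a plane in the smooth intersection of diagonal quadrics $\sum z_i^2=\sum q_iz_i^2=0$ in $\bbP^{10}$. This plane determines the $x_i$, hence the point of $X_{3,11}$. The variety of such planes is smooth of dimension $12$ \cite{Re}, and by adjunction its canonical sheaf is $\calO(-3)$. Thus a Fano variety dominates $X_{3,11}$.
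\end{proof}

\section{Del Pezzo and K3 surfaces}
\subsection{Lemma}\label{dom} {\it Let $g=5$ or $6$, and let $S$ be a del Pezzo surface of degree $g-1$. Consider the triples $(C,f,p)$ with $C\in|-2K_S|$ smooth, $f:C\to\bbP^1$ of degree $g+1$, and $p\in C^{10}$. They form an irreducible variety, which dominates $(S\times\bbP^1)^{10}$ by the points $(p_j,f(p_j))$.}

\begin{proof} By Martens' theorem, the special pencils of degree $g+1$ on a smooth curve depend on at most $g-1$ parameters. So the variety of all pencils of this degree is irreducible of dimension $g$, and the first assertion follows.

Let $\alpha$ be the difference of two disjoint lines on $S$, and let $A^\pm=-K_S\pm\alpha$. These systems have no base points, and $A^+\cdot A^-=g+1$. General divisors of classes $A^\pm\boxtimes\calO(1)$ on $S\times\bbP^1$ meet in the graph of a pair $(C,f)$. Its normal bundle $\mathcal N$ is a sum of two line bundles of degree $3g-1$. Since $3g-11\ge g-1$, we have $H^1(\mathcal N(-\sum p_j))=0$ for ten general points. This proves dominance.
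\end{proof}

\subsection{Corollary}\label{lower} {\it For $g=5,6,7,8$ we have $\kappa(X_{g,N_0})\ge16,20,0,13$ respectively.}

\begin{proof} By Lemma \ref{dom} and \ref{X}, for $g=5,6,8$ the variety $X_{g,N_0}$ dominates $P_4^{10}$, $S^{10}/\mathrm{Aut}(S)$ and $V_8^6/PGL_6$ respectively. These have dimensions $16$, $20$ and $13$. Apply Proposition \ref{forms}.
\end{proof}

\subsection{Lemma}\label{K3} {\it Let $(g,k)=(7,2),(7,4),(7,5)$ or $(8,4)$. Let $D$ be a general effective divisor of degree $k$ on a general curve $C$ of genus $g$. Then $C$ is a hyperplane section of a smooth K3 surface $S=V_g\cap\bbP^g$ containing a rational normal curve $R$ of degree $k$ with $R\cap C=D$. For $g=8$ we may assume that $|C-R|$ embeds $S$ as a quartic in $\bbP^3$.}

\begin{proof} We first show that $k$ general points of $V_g$ lie on a rational curve of degree $k$. It suffices to find one whose normal bundle has all summands of degree at least $k-1$. Let $U$ be the tautological subbundle.

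On $G(2,6)$, take a quartic with $U^*=\calO(2)^2$ and quotient bundle $\calO(1)^4$. The tangent bundle of $V_8$ restricts to $\calO(3)^8$.

Two general points of $V_7$ lie on a six-dimensional quadric in $V_7$, hence on a conic. For $k=4$, take the graph of a twisted cubic in $OG(2,4)\times OG(3,6)=\bbP^1\times\bbP^3$. On it $U^*=\calO(1)^2\oplus\calO(2)^3$, and the tangent bundle of $V_7$ is $\Lambda^2U^*=\calO(2)\oplus\calO(3)^6\oplus\calO(4)^3$. The first summand is the tangent bundle of the factor $\bbP^1$, so the normal bundle is $\calO(3)^6\oplus\calO(4)^3$.

For $k=5$, attach a general line to this quartic. On the line $U^*=\calO(1)^2\oplus\calO^3$, and at the node the subbundles $\calO(2)^3$ and $\calO(1)^2$ are transversal. So $U^*$ has no section vanishing at two points of the quartic and one point of the line. A smoothing therefore has $U^*=\calO(2)^5$ and $\Lambda^2U^*=\calO(4)^{10}$.

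Consider the triples $(R,\bbP^{g-1},\bbP^g)$, where $R\subset V_g$ is a rational normal curve of degree $k$ and $\bbP^g$ contains both $R$ and $\bbP^{g-1}$. They form an irreducible variety \cite{KP}. It dominates the pairs $(C,D)$: choose $R$ through $D$, and take the span of $C\cup R$. It remains to give one triple with $S$ as required.

By the theorems of Mori and Oguiso (see \cite[Theorem 1.1]{Kn}), there is a K3 surface of any given even degree at least $4$ whose Picard group is generated by the hyperplane class and a smooth rational curve $R$ of any given degree. For $g=7$ take degrees $12$ and $k$. For $g=8$ take a quartic with a sextic $R$, and polarize it by the hyperplane class plus $R$. The discriminants are $28,40,49,44$ in absolute value.

A polarized K3 surface of genus $7$ or $8$ is a linear section of $V_g$, unless it has a class of square $0$ and degree between $1$ and $4$, or of square $2$ and positive degree at most $g-1$ \cite{Mu3}, \cite[\S2]{GLT}. Such a class would span with the polarization a lattice of discriminant at most $21$, and a line would give $4g-3$. Both are impossible here. So $S$ is a linear section of $V_g$, cut out by quadrics and without lines. Hence $R$ has no trisecants, and is a rational normal curve.
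\end{proof}

\section{The critical cases}
\subsection{}\label{Q} In this section $5\le g\le8$ and $N=N_0$. We begin with a partial compactification of $X_{g,N}$.

Let $\calU\subset\calC^N$ be the stack of integral nodal curves with $N$ distinct smooth points. For a pair of sections $s=(s_0,s_1)$ and a point $t=(t_0:t_1)\in\bbP^1$, put $s_t=t_0s_1-t_1s_0$. Let $\calQ\to\calU$ parametrize torsion-free sheaves $L$ of rank one and degree $g+1$, with a nonzero $s\in H^0(L)^2$ up to scalars, such that
\[s_{q_j}(p_j)=0,\qquad j=1,\ldots,N.\]
This stack is proper over $\calU$. We normalize the universal sheaf so that $s_0,s_1$ are sections of it.

We say that $s$ has rank two if $s_0,s_1$ are independent. Otherwise $s=u\otimes t$, where $u$ vanishes at all $p_j$ with $q_j\ne t$. The rank one locus is empty for $g=5,6$. For $g=7,8$ it is the union of
\[E_i'=\{t=q_i\},\qquad M'=\{u(p_j)=0\text{ for all }j\}.\]
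Parametrizing these by the remaining zeros of $u$, we see that they are irreducible of dimension $4g-1$.

Let $\calQ^\circ$ be the open set where $L$ is invertible and, if $s$ has rank one, $H^1(L)=0$ and also $H^1(L(-p_i))=0$ when $t=q_i$. It is smooth of dimension $4g$. In rank two, the deformation complex maps the first order differential operators on $L$ to a subsheaf of $L\oplus L$. It is generically an isomorphism, because the Wronskian of $s$ is nonzero, so there are no obstructions. In rank one, $\calQ$ is cut out by $N$ equations in a $\bbP^3$-bundle over the Picard variety. Moving the divisor of $u$ shows that the equations with $q_j\ne t$ have independent differentials, and varying $s_t$ deals with the remaining one.

The complement of $\calQ^\circ$ has dimension at most $4g-2$. Indeed, $\calQ^\circ$ contains the general points of $E_i'$ and $M'$. In rank two, a sheaf that is not invertible at $\nu$ nodes comes from a partial normalization, and the same deformation theory gives dimension $4g-2\nu$.

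\subsection{}\label{div} On the rank two part of $\calQ^\circ$ there are further divisors
\[E_i=\{s(p_i)=0\},\qquad M=\{h^0(L)\ge3\},\]
of classes $p_i^*L$ and $-\det R\pi_*L$. We use the same letters for their closures. Near the rank one locus, the section $s_0\wedge s_1$ of $\det R\pi_*L$ vanishes exactly on $M'\cup\bigcup E_i'$.

Let $q$ vary in a dense open set. Then all these divisors are irreducible. For $E_i$ use the argument of \ref{X} in degree $g$. That argument also shows that the singular curves form an irreducible divisor. Neither it nor $E_i$ lies in $M$. The bound in the proof of Lemma \ref{dom} now shows that every component of $M$ dominates $M_g$, and Martens' theorem leaves only one. The general points are
\[L=K_C-D_{g-2}+p_i\ \text{ on }E_i,\qquad L=K_C-D_{g-3}\ \text{ on }M,\]
where $D_k$ denotes a general effective divisor of degree $k$.

Outside the divisors $E_i,M,E_i',M'$, the triple $(C,p,L)$ determines $s$ and $q$ up to $PGL_2$. So there the canonical class of $\calQ^\circ$ is $\Lambda$. Hence a $k$-canonical form on a smooth projective model of $X_{g,N}$, spread out over an open set of $q$, is a rational section $\eta$ of $k\Lambda$ on $\calQ^\circ$ with poles only on these divisors.

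\subsection{Proposition}\label{poles} {\it The section $\eta$ has no poles. Hence it is regular on the normalization of the component of $\calQ$ birational to $X_{g,N}$.}

\begin{proof} We treat the divisors one after another. Through a general point of each we find a complete curve $\gamma\subset\calQ^\circ$ with $\Lambda\cdot\gamma=0$. It will meet that divisor negatively and, except in Step 3, miss the divisors not yet treated. A pole is then excluded, since it would make the degree of the divisor of $\eta$ on $\gamma$ positive.

The curves come from general pencils in $|C|$ on a surface $S$. We write $e_z$ for the exceptional curve over a base point $z$. If $\calL$ is a line bundle on the blown-up surface, of degree $g+1$ on the fibres, then $\deg R\pi_*\calL=\chi(\calL)-2$.

For $g\ne7$ we take all the $p_j$ as base points, and $\Lambda\cdot\gamma=0$ by \eqref{pencils}. For $g=7$ we take six of them as base points. The seventh moves on a curve $\Gamma\subset S$ that avoids the base points and the nodes of the members. We take $\gamma$ to be the normalization of $\Gamma$, a cover of the pencil of degree $d=C\cdot\Gamma$. The moving point has $\omega_j\cdot\gamma=2d$, so $\Lambda\cdot\gamma=(-8+6+2)d=0$.

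On a surface from Lemma \ref{K3} put $\calA=\calO_S(C-R)$. Then $\chi(\calA)=g-k$, and $H^0(\calA)$ restricts isomorphically to $H^0(\calA|_C)$ for every member $C$ of the pencil. The class $2C+kR$ is nef, big and orthogonal to $R$. So when $\Gamma$ is not otherwise constrained, we may choose it disjoint from $R$.

\emph{Step 1: $M$ for $g=5,6,8$, and $E_i$ for $g=5,6$.} For $g=5$, let $S$ be the plane blown up at the five nodes of a sextic model, let $\calA$ be the pull-back of $\calO(1)$, and put $b=0$. For $g=6$, let $S$ be the quintic del Pezzo surface, $\calA=-K_S$ and $b=3$. For $g=8$, use Lemma \ref{K3} and put $b=1$.

At a general point of $M$ we have $L=\calA|_C(-y_1-\cdots-y_b)$, with $S$ and the $y_l$ general. Since $\dim|C|=12,15,8$, there is a pencil through all the $p_j$ and $y_l$. The sections $s$ extend to $\calL=\calA(-\sum e_{y_l})$. This bundle is trivial on each $e_{p_j}$, so the conditions at the $p_j$ persist. We get a curve in the rank two locus with $E_j\cdot\gamma=0$ and $M\cdot\gamma=2-\chi(\calL)=-1$.

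For $g=5,6$, a general point of $E_i$ has $L=\calA|_C(-y_1-\cdots-y_{b+1}+p_i)$, and there is still a pencil through all the points. With $\calL=\calA(-\sum e_{y_l}+e_{p_i})$ we get $E_i\cdot\gamma=-1$, and $E_j\cdot\gamma=0$ for $j\ne i$.

\emph{Step 2: $E_i$ and $M$ for $g=7$.} For $E_i$ take $k=5$ and $L=\calA|_C(p_i)$, and move $p_i$ on a curve $\Gamma$ disjoint from $R$. Then $h^1(L)=h^0(\calO_C(R-p_i))=0$, so $\gamma$ misses $M$. Also $E_j\cdot\gamma=0$ for $j\ne i$, and $E_i\cdot\gamma=\calA\cdot\Gamma-2d=-d$.

For $M$ take $k=4$ and $L=\calA|_C$, and move $p_7$ on the curve $s_{q_7}=0$ in $S$. Then $M\cdot\gamma=(2-\chi(\calA))d=-d$. Both curves lie in the rank two locus.

\emph{Step 3: $E_i$ for $g=8$.} Here $L=\calA|_C(-y-y'+p_i)$, where $p_1,\ldots,p_6,y,y'$ are general points of the quartic $S\subset\bbP^3$. No pencil passes through eight general points, so we let $y$ and $y'$ move.

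There is a unique quadric $Q$ containing the $p_j$ and the line $\ell=\langle y,y'\rangle$. Counting constants, we see that $Q$ is general, that $\ell$ is general in a ruling $\{\ell_v\}_{v\in\bbP^1}$, and that the $p_j$ are general on $G=Q\cap S$. The curve $G$ has genus $9$, and $C\cdot G=20$. The map $v:G\to\bbP^1$ has degree $4$ and $24$ simple branch points.

Let $\gamma\subset G\times G$ be the closure of the set of pairs $y\ne y'$ lying on the same $\ell_v$. It has degree $12$ over $\bbP^1$ and degree $3$ over each factor, and it meets the diagonal $24$ times. To a point of $\gamma$ attach the divisor $Z=\sum p_j+y+y'$ on $G$.

We claim that every such $Z$ lies on a unique member of $|C|$, which is integral, nodal and smooth along $Z$. The pairs consisting of a member and a subscheme of length $8$ form an irreducible variety of dimension $16$. So the claim fails on a subset of codimension at least two in $\mathrm{Hilb}^8(S)$. The data $(Q,p,y,y')$ also depend on $16$ parameters. Unless some $p_j$ lies on $\ell_v$ and differs from $y,y'$, the scheme $Z$ determines them up to finitely many choices. Indeed, a second quadric through $\ell_v$ and $Z$ would give a curve of type $(1,2)$ on $Q$ through the six general points $p_j$. So outside this exceptional case a general $\gamma$ avoids the bad subset.

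In the exceptional case, $Z$ consists of three points on a general line of $\bbP^3$ and five general points. In $\bbP^8$ the surface $S$ is cut out by quadrics and is not covered by lines or conics. So the three points span a plane meeting $S$ in a finite curvilinear scheme. By Bertini's theorem, $Z$ lies on a unique member, which is smooth. This proves the claim.

We thus have a map from $\gamma$ to the net $|C-\sum p_j|$, and $\Lambda\cdot\gamma=0$. The net cuts on $G$ a series of degree $14$. So the map has degree $2\cdot3\cdot14-24=60$, that is, $\omega_j\cdot\gamma=60$.

The two equations of $\ell_v$ are linear in $v$, and their ratio on $Q$ does not depend on $v$. They give sections of $\calA\otimes\calO_{\bbP^1}(1)(-y-y')$ satisfying the conditions at the $p_j$, $j\ne i$. Twisting by $p_i$ maps $\gamma$ into the rank two part of $E_i$. Each of $y,y'$ meets each $p_j$ at three points of $\gamma$. Hence $E_j\cdot\gamma\le12-6$ for $j\ne i$, and $E_i\cdot\gamma\le12-6-60$. In particular $\sum_jE_j\cdot\gamma\le-24$.

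Suppose the polar divisor of $\eta$ on the rank two locus is $\sum a_jE_j\ne0$. Choose $i$ with $a_i$ maximal. Then $\sum a_jE_j\cdot\gamma\le a_i\sum E_j\cdot\gamma<0$, which gives the same contradiction as before.

\emph{Step 4: $E_i'$ and $M'$ for $g=7,8$.} At a general point of $E_i'$ the divisor of $u$ is $\sum_{j\ne i}p_j+D_k$, with $k=2$ for $g=7$ and $k=4$ for $g=8$. Take $\calL=\calO(R+\sum_{j\ne i}e_{p_j})$ with its canonical section $u$, and put $s=u\otimes q_i$. For $g=7$, move $p_i$ on a curve disjoint from $R$.

On every member, $H^1(L(-p_i))$ is dual to $H^0(\calA|_C(p_i-\sum_{j\ne i}p_j))$. Since $p_i\notin R$, all sections of $\calA|_C(p_i)$ come from $H^0(S,\calA)$. This space has dimension $g-k<N-1$, and the $p_j$ are general, so the group vanishes. Thus $\gamma\subset\calQ^\circ$. The curve misses $M'$ and the other $E_j'$. As $\chi(\calL)=1$, the class $\det R\pi_*L$ is negative on it, so $E_i'\cdot\gamma<0$.

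Finally, at a general point $u\otimes t$ of $M'$, let only $t$ vary. The bundle $L$ is general, so this curve lies in $\calQ^\circ$. On it $\det R\pi_*L$ has degree $2$, and it meets each of the $N\ge6$ divisors $E_j'$ without lying in it. Hence $M'\cdot\gamma<0$.
\end{proof}

\subsection{}\label{B} Let $x$ denote the position of the marked points in $\bbP^4$ for $g=5$, in the quintic del Pezzo surface for $g=6$, and in $V_8$ for $g=8$. For $g=7$ let $x$ be no datum at all. The pointed curves with a given general $x$ are parametrized by an open subset of
\[B=G(3,5),\quad \bbP^5,\quad V_7^7,\quad G(2,9)\qquad\text{for }g=5,6,7,8.\]
Let $B^\circ\subset B$ be the open set on which they belong to $\calU$.

For $g\ne7$, Lefschetz pencils give lines in $B^\circ$. For $g=7$, the construction above gives complete curves in $B^\circ$ along which just one chosen point moves. The class $\Lambda$ has degree zero on all these curves. Hence $B\setminus B^\circ$ contains no divisor, and $\Lambda$ is trivial on $B^\circ$.

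Replacing $\eta$ by a power, divide it by a nonzero section of $k\Lambda$ from Proposition \ref{forms}. That section vanishes nowhere on $B^\circ$. By Proposition \ref{poles}, the quotient $\varphi$ is constant on every complete irreducible curve of $\calQ\times_{\calU}B^\circ$ passing through a general point.

\subsection{Proposition}\label{const} {\it The function $\varphi$ is locally constant when $x$ is fixed.}

\begin{proof} For $g=7,8$, the space $\calQ\times_\calU B^\circ$ is proper over $B^\circ$ and dominates it, by \ref{X}. General complete intersection curves of $B$ lie in $B^\circ$, and the assertion follows.

For $g=5,6$ the image in $B$ has codimension $2$ and $1$ respectively, and we must control its closure. For $g=6$, let $B'$ be a general plane in $B$. For $g=5$, take a general complete intersection curve $\beta$ in the Grassmannian $G(2,5)$ of intersections $S$ of two quadrics through $x$. These surfaces are smooth or have one node. Let $B'$ be the $\bbP^2$-bundle over $\beta$ of quadric sections of $S$ through $x$.

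It suffices to show that, for general $q$, no member of $B'$ outside $\calU$ is a limit of curves from $X_{g,10}$. For then the part of $\calQ$ over $B'$ is complete. By Lemma \ref{dom} it contains a curve through a general point, and as $B'$ varies the tangent direction of this curve is general. For $g=5$ we use here that, by the same lemma, the pairs formed by $S$ and a point of $X_{5,10}$ with $C\subset S$ and given $x$ are generically \'etale over $G(2,5)$. So we must show that the configurations $q$ occurring for such members form a set of dimension at most $6$ in $P_1^{10}$.

A non-integral quadric section of $S$ contains an irreducible curve of degree $d\le g-1$. A rational curve of degree $d$ moves with $d-1$ parameters and imposes $2d+1$ conditions, while containing a hyperplane section has codimension $g-1$. So non-integral sections have codimension at least $3$, with equality only for those containing a line. Hence the members of $B'$ outside $\calU$ are of two kinds:
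\begin{itemize}
\item[(a)] a family of dimension at most $\dim B'-2=6-g$ of integral curves with planar singularities, on which at most one $p_j$ is singular;
\item[(b)] for $g=5$, finitely many nodal curves $C'\cup\ell$, where $C'$ is smooth of genus $3$ and $\ell$ is a line meeting it at three points and containing at most one $p_j$.
\end{itemize}

Let $C$ be of kind (a). Consider the pairs $(L,W)$, with $L$ torsion-free of rank one and degree $d$, and $W\subset H^0(L)$ of dimension two. For $d=g+1$, a special $L$ has the form $\omega_C\otimes I_Z$ with $Z$ of length $g-3\le3$. It has $h^0=3$, because $C$ is cut out by quadrics. The compactified Jacobian is irreducible of dimension $g$, and $\mathrm{Hilb}^{g-3}(C)$ has dimension $g-3$. So the pairs depend on at most $g$ parameters, and on at most $g-1$ if $L$ is not invertible. Adding general base points, we get the bounds $d-1$ and $d-2$ for all $d\le g+1$.

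A limit $(L,s)$ on $C$ has rank two, since no section vanishes at eight points. Let $L'\subset L$ be the subsheaf generated by $s$, of degree $d$. The pair $(L',s)$ determines $q_j$, except at the at most $g+1-d$ points where $L'\ne L$, and possibly at one point where $L'$ is not invertible. So $q$ depends on at most $g$ parameters for each $C$, and on at most $6$ in all.

Let $C$ be of kind (b), and take the limit as a stable map. Let $d$ be the degree of its restriction $f$ to $C'$. Let $r$ be the number of $p_j\in C'$ with $f(p_j)\ne q_j$. A tree of positive degree is attached at each of these points, so $d+r\le6$ and $f$ is not constant. If $d+r=6$, then $\ell$ and the chains over the nodes are contracted. In that case $f$ identifies the three points of $C'\cap\ell$, and it determines $q_j$ for a point $p_j\in\ell$.

Up to $PGL_2$, the maps of degree $d\le5$ on $C'$ depend on at most $d$ parameters. The same holds for $d=6$, as the identification is a nontrivial condition on an irreducible $7$-dimensional family. So $q$ depends on at most $d+r$ parameters if $d+r=6$, and on at most $d+r+1\le6$ otherwise.
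\end{proof}

\subsection{Theorem}\label{main} {\it Let $g\ge2$ and $n\ge3$. If $g\ge9$, then $\Cur(g,n)$ is of general type. If $g\le8$, then $\Cur(g,n)$ is uniruled for $n<n_0$, is of general type for $n>n_0$, and has for $n=n_0$ the Kodaira dimension given in \eqref{table}.}

\begin{proof} Theorem \ref{gt}(ii) covers $g\ge9$ and $n>n_0$. For $g\le4$, Theorem \ref{low} covers $n=n_0$ and $n=n_0-1$.

Let $5\le g\le8$. By Proposition \ref{const}, every ratio of pluricanonical forms on $X_{g,N_0}$ is an algebraic function of $x$ modulo automorphisms. So $\kappa(X_{g,N_0})\le16,20,0,13$ respectively, and Corollary \ref{lower} gives equality. In particular $X_{g,N_0}$ is not of general type. By Theorem \ref{gt}(i), $X_{g,N_0-1}$ is uniruled.

In every genus the smaller values of $n$ now follow, because $X_{g,N+1}\to X_{g,N}$ is dominant and generically finite.
\end{proof}

\end{document}
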